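\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pA}{\operatorname{pA}}
\newcommand{\BT}{\operatorname{BT}^{+}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tP}{\widetilde{\Phi}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tp}{\tilde{\varphi}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\ta}{\tilde{a}}
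\newcommand{\tb}{\tilde{b}}

\begin{document}

\title[Braid types of surface diffeomorphisms]{Braid types of surface
diffeomorphisms: a complete kneading invariant and strict monotonicity of
entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be orientation-preserving $C^\infty$ diffeomorphisms of a
closed oriented surface which are topologically mixing or, more generally, have
a single non-trivial homoclinic class, of period one. Suppose that each has a
periodic orbit of pseudo-Anosov braid type; on the sphere, positive entropy is
enough. Each map then has a canonical continuum-wise expansive monotone factor,
on the same surface and with the same entropy. We prove that these two factors
are conjugate if and only if $f$ and $g$ have the same set of pseudo-Anosov
braid types. No correspondence between the periodic orbits is assumed. We also
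prove that if the set for $f$ is properly contained in the set for $g$, then $f$
has strictly smaller entropy. For arbitrary $C^\infty$ sphere diffeomorphisms
of positive entropy, equality of braid types implies that some iterates have a
common monotone factor of full entropy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A unimodal map of positive entropy has a tent map of the same entropy as a
monotone factor, and the combinatorics of its periodic orbits determine which
tent map this is~\cite{MT}. For a surface homeomorphism, the combinatorics of a
periodic orbit are recorded by its \emph{braid type}, the isotopy class of the
map relative to the orbit, taken up to conjugacy. Braid types have long been
used to bound dynamics from below~\cite{Boy}. One braid type forces others, and
the entropy of a smooth map can be recovered from the braid types of its finite
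invariant sets~\cite{AM}.

There are also two-dimensional counterparts of tent maps. Boyland, de Carvalho
and Hall~\cite{BCH} showed that the natural extension of each tent map of slope
$t>\sqrt2$ is, up to a mild quotient, a sphere homeomorphism~$\chi_t$. Their
family completes a countable collection of generalized pseudo-Anosov maps.
Monotone quotients with similar expansion properties were constructed for
smooth surface diffeomorphisms by de Carvalho and Paternain~\cite{dCP}, and for
homeomorphisms in relative pseudo-Anosov classes by Garc\'ia-Sassi and
Tal~\cite{GT}; see also~\cite{CGLT}. Each $\chi_t$ is determined by the kneading
sequence from which it is built. A general surface diffeomorphism has no
kneading sequence, and one wants to know what determines its quotient.

We show that the set of braid types does. This set contains very little
information on its face. Each of its elements is a conjugacy class in a mapping
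class group, with no record of where the orbit lies, of how many orbits have
that type, or of how the orbit is linked with any other.

The closest earlier results work in one fixed isotopy class.
Handel~\cite{Han85} proved that a map isotopic to a pseudo-Anosov map $\Phi$ has
a subsystem with $\Phi$ as a factor, and that a diffeomorphism with the same
entropy as $\Phi$ is itself semi-conjugate to it~\cite{Han88}. Carrasco,
Rodriguez Hertz, Rodriguez Hertz and Ures~\cite{CRRU} recently showed that in
the $C^\infty$ case the fibers of this semi-conjugacy are cellular. The
quotients considered here need not be pseudo-Anosov relative to any finite set.
Classifications by finer data are known for special maps, such as Smale
diffeomorphisms~\cite{BL} and H\'enon maps with Wang-Young
attractors~\cite{BS}. There is also an analogy with the theorem of Barthelm\'e,
Frankel and Mann~\cite{BFM} that a transitive pseudo-Anosov flow is essentially
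determined by the free homotopy classes of its periodic orbits. In that setting
all of the classes lie in a single fundamental group.

\subsection{Background}
Throughout, $S$ is a closed connected oriented surface. All homeomorphisms and
conjugacies are understood to preserve orientation, diffeomorphisms are
$C^\infty$ unless we say otherwise, and $h$ denotes topological entropy.

\subsubsection{Braid types}
For a finite set $F\subset S$, we write $\varphi\simeq_F\psi$ if the
homeomorphisms $\varphi$ and $\psi$ agree on $F$ and are isotopic relative
to~$F$. A finite $f$-invariant set $F$ and a finite $g$-invariant set $G$ have
the same \emph{braid type} if there is a homeomorphism $\varphi$ with
$\varphi(F)=G$ and $\varphi f\simeq_F g\varphi$. The set $F$ and its braid type
are \emph{pseudo-Anosov} if the mapping class of $f$ on $S\setminus F$ is.

We write $\pA(f)$ for the set of pseudo-Anosov braid types of single periodic
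orbits of~$f$. We write $\BT(f)$ for the larger set of braid types of periodic
orbits whose Nielsen-Thurston decomposition has a pseudo-Anosov piece.

\subsubsection{Classes of saddles}
A \emph{saddle} of a diffeomorphism $f$ is a hyperbolic periodic point of saddle
type. Two saddles are \emph{related} if the stable manifold of each has a
transverse intersection with the unstable manifold of the other. This is an
equivalence relation on points, rather than on orbits. By a \emph{class} we
mean an equivalence class with more than one element. The classes are permuted
by $f$, and each is periodic.

We say that $f$ is \emph{primitive} if it has exactly one class. Smale's
horseshoe map of the sphere is primitive. So is every topologically mixing
diffeomorphism of positive entropy, by a theorem of Buzzi, Crovisier and
Sarig~\cite[Theorem~1(5)]{BCS}.

\subsubsection{Models}
A homeomorphism $\Phi\colon S\to S$ is \emph{continuum-wise
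expansive}~\cite{Kato} if there is $c>0$ such that
$\sup_{n\in\Z}\diam\Phi^n(C)>c$ for every continuum $C$ which is not a point. A
\emph{generating sequence} for $\Phi$ is a sequence $(P_n)$ of periodic orbits
such that
\begin{enumerate}[(a)]
\item their periods $p_n$ are strictly increasing primes;
\item the points of $P_n$ are isolated fixed points of $\Phi^{p_n}$, of non-zero
index; and
\item $P_n\to S$ in the Hausdorff metric.
\end{enumerate}
A \emph{model} is a continuum-wise expansive homeomorphism which has a
generating sequence. Pseudo-Anosov maps are the basic examples. Recall that a
continuum is \emph{cellular} if it is the intersection of a sequence of closed
disks, each contained in the interior of the previous one.

\subsection{Classification by braid types}
Our main result combines Theorems~\ref{thm:primitive}
and~\ref{thm:classification}.

\begin{thm*}
Let $f$ and $g$ be primitive diffeomorphisms of~$S$. If $S$ is not the sphere,
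suppose that each has a pseudo-Anosov periodic orbit.
\begin{enumerate}[(a)]
\item There is a canonical model $M(f)$ which is a factor of $f$ by a
semi-conjugacy with cellular fibers. It has the same entropy and the same
pseudo-Anosov braid types as~$f$. For every ergodic measure of positive entropy,
the fiber through almost every point is a single point.
\item $M(f)$ and $M(g)$ are conjugate if and only if $\pA(f)=\pA(g)$.
\item If $\pA(f)\subsetneq\pA(g)$, then $h(f)<h(g)$.
\end{enumerate}
\end{thm*}

The construction in~(a) is a variant of those in~\cite{dCP,GT}, and the new
results are (b) and~(c). On the sphere, we also have a statement which needs no
hypothesis on the classes (Theorem~\ref{thm:sphere}).

\begin{thm*}
Let $f$ and $g$ be diffeomorphisms of the sphere with $h(f)>0$ and
$\BT(f)\subset\BT(g)$. Then $h(f)\le h(g)$. If equality holds, and in particular
if $\BT(f)=\BT(g)$, then for some $k\ge1$ the maps $f^k$ and $g^k$ have a common
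monotone factor which is a model of entropy $k\,h(f)$.
\end{thm*}

This covers orientation-preserving embeddings of a disk into its interior, such
as H\'enon maps with a trapping disk, since these extend to the sphere by adding
a source. Corollary~\ref{cor:tent} gives an application to the
family~$\{\chi_t\}$.

\subsection{Persistence of models}
Both results rest on an extension of Handel's theorems from pseudo-Anosov maps
to all models (Theorems~\ref{thm:persistence} and~\ref{thm:recognition}). The
hypothesis that $g$ is isotopic to $\Phi$ is replaced by a hypothesis about
single orbits.

\begin{thm*}
Let $\Phi$ be a model, and let $g$ be a diffeomorphism of $S$ which realizes the
braid types of infinitely many of the orbits in a generating sequence
for~$\Phi$. Then $\Phi$ is a factor of a compact subsystem of~$g$. If moreover
$h(g)=h(\Phi)$, then $\Phi$ is a factor of $g$ itself, by a semi-conjugacy with
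cellular fibers.
\end{thm*}

The proof starts with a flaring inequality (Section~\ref{sec:flaring}). After
puncturing at a sufficiently dense invariant set, a continuum-wise expansive map
stretches homotopy classes of paths exponentially, at a rate which does not
depend on the punctures. It follows that one sufficiently dense orbit $P_n$
forces the whole collection $P_1\cup\dots\cup P_m$, and so recovers the missing
information about linking.

For each $m$ we thus obtain a homeomorphism which conjugates $\Phi$ to $g$ up to
isotopy relative to this collection. It can be composed with any power
of~$\Phi$, so these homeomorphisms need not be compatible. Using the smallness
of pseudo-Anosov centralizers we make them compatible, and a second use of
flaring shows that the resulting correspondence of periodic points is uniformly
continuous (Section~\ref{sec:persistence}). In Section~\ref{sec:model} we
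construct the model of a class. In Section~\ref{sec:rigidity} we use equality of
entropies to show that the correspondence has dense image in a model of~$g$. The
continuity argument can then be run in both directions.

\section{Preliminaries}
\label{sec:prelim}

In this section we collect the known results which will be used.

\begin{convention}
We fix a metric $d$ of constant curvature on~$S$. The diameter of a path is the
diameter of its image in $S$, even when the path lies in a covering space.
Subpaths are \emph{non-overlapping} if their parameter intervals have disjoint
interiors.
\end{convention}

\subsection{Mapping classes}
Let $F$ be a non-empty finite set. A simple closed curve in $S\setminus F$ is
\emph{essential} if it bounds no disk containing at most one point of~$F$. A
\emph{reducing system} is a non-empty finite family of disjoint, mutually
non-isotopic essential curves which is invariant up to isotopy. For the
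following facts see~\cite{FM,Iva}.

\begin{enumerate}[(M1)]
\item A mapping class which has infinite order and no reducing system is
pseudo-Anosov. No essential curve is periodic, up to isotopy, under a
pseudo-Anosov class.
\item The centralizer of a pseudo-Anosov class is virtually cyclic.
\item A homeomorphism which fixes $F$ pointwise, and is sufficiently close to the
identity, is isotopic to the identity relative to~$F$.
\end{enumerate}

A small displacement of $F$ extends to a homeomorphism close to the identity.
Therefore (M3) implies that the braid type of a pair $(f,F)$ is locally
constant, as $f$ varies in the uniform topology and $F$ varies among
$f$-invariant sets of fixed cardinality.

\subsection{Horseshoes}
Let $\cS$ be a class of the diffeomorphism $f$ with $f(\cS)=\cS$. A
\emph{horseshoe of $\cS$} is a transitive, locally maximal, hyperbolic Cantor set
$K$ whose periodic points belong to~$\cS$. A point $x\in K$ is \emph{two-sided}
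if it is accumulated by $K$ from both sides in $W^s_{\rm loc}(x)$, and from both
sides in $W^u_{\rm loc}(x)$. The first two facts below are standard consequences
of the Birkhoff-Smale theorem and the inclination lemma. For the others
see~\cite[Section~2.1]{BL} and \cite[Chapter~4 and Appendices~1 and~2]{PT}. Each
also holds with stable and unstable exchanged.

\begin{enumerate}[(H1)]
\item Any finite set consisting of saddles of $\cS$, and of transverse
intersections of their stable and unstable manifolds, lies in a topologically
mixing horseshoe of~$\cS$. For each $\delta>0$, a mixing horseshoe contains
periodic orbits of every sufficiently large period which are $\delta$-dense in
it.
\item Let $q\in\cS$. Every compact arc in the stable manifold of a point of a
horseshoe of $\cS$ is a $C^1$ limit of arcs of $W^s(q)$.
\item The points of a horseshoe which are not two-sided lie on the stable and
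unstable manifolds of finitely many periodic points.
\item The local unstable manifolds of a horseshoe $K$ are integral curves of a
$C^1$ line field defined near~$K$. Every non-empty relatively open subset of
$K\cap W^s_{\rm loc}(x)$ has positive Hausdorff dimension.
\end{enumerate}

\begin{defns}[Good saddle, quadrilateral]
A saddle is \emph{good} if it is two-sided in some horseshoe of~$\cS$. A
\emph{quadrilateral} is a closed disk bounded by four arcs which meet
transversally, and which lie alternately in stable and unstable manifolds of
points of horseshoes of~$\cS$.
\end{defns}

By (H3), all but finitely many periodic points of any horseshoe of $\cS$ are
good. Every two-sided point lies in the interiors of arbitrarily small
quadrilaterals.

\subsection{Entropy}
Let $f$ be a diffeomorphism with $h(f)>0$.

\begin{enumerate}[(E1)]
\item There is a class $\cS$, of some period $k$, such that $k\,h(f)$ is the
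supremum of the entropies of the horseshoes of $\cS$ for~$f^k$. Indeed, $h(f)$ is
approximated by horseshoes~\cite[Supplement]{KH}, and only finitely many
homoclinic classes have entropy at least $h(f)/2$~\cite[Theorem~1(4)]{BCS}.
\item Every compact invariant set $Z$ with $h(f|_Z)=h(f)$ contains a class.
Indeed, $Z$ carries an ergodic measure of maximal entropy~\cite{New}, and the
support of such a measure is a whole homoclinic class~\cite[Theorems~1(1)
and~2(1)]{BCS}.
\item Suppose that $f$ is primitive, that $\mu$ is an ergodic measure of positive
entropy, and that $0<t<1$. Then there are finitely many quadrilaterals of
diameter less than $t$ whose interiors cover a set of measure greater than
$1-t$~\cite[Proposition~2.19]{BCS}.
\end{enumerate}

\section{Flaring}
\label{sec:flaring}

In this section $\Phi\colon S\to S$ is continuum-wise expansive. By
Lemma~\ref{lem:growth} in Appendix~\ref{app:technical}, there is a constant
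$c_0>0$ with the following property: for every $\eta>0$ there is $N\ge1$ such
that every path $\gamma$ satisfies
\begin{equation}
\label{eq:growth}
\diam\gamma\ge\eta\quad\Longrightarrow\quad
\max(\diam\Phi^N\gamma,\ \diam\Phi^{-N}\gamma)\ge c_0.
\end{equation}
We will turn this statement about paths into one about homotopy classes
(Theorem~\ref{thm:flaring}), and deduce that suitable unions of orbits are
pseudo-Anosov (Lemma~\ref{lem:pA}). Fix $\eps_0\in(0,c_0/2)$, smaller than one
hundredth of the injectivity radius of~$S$.

\subsection{Taut paths}
Let $F$ be a non-empty finite set, let $U=S\setminus F$, and let $\tU$ be the
universal cover of~$U$.

\begin{defn}[The coarse distance $\lambda$]
Let $0<\eps\le\eps_0$. For $\tx,\ty\in\tU$, let
$\lambda(\tx,\ty)=\lambda_{F,\eps}(\tx,\ty)$ be the least $m\ge0$ such that some
path in $\tU$ from $\tx$ to $\ty$ can be cut into $m+1$ subpaths of diameter at
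most~$\eps$.
\end{defn}

The function $\lambda$ is symmetric and invariant under deck transformations,
and
\begin{equation}
\label{eq:triangle}
\lambda(\tx,\tz)\le\lambda(\tx,\ty)+\lambda(\ty,\tz)+1.
\end{equation}

Let $\Delta$ be a topological triangulation of $S$ with vertex set~$F$. Its
triangles, with their vertices removed, lift to a tiling of~$\tU$. Each edge of
this tiling separates $\tU$, so the dual graph is a tree.

\begin{defn}[Taut path]
A path in $\tU$ is \emph{taut} for $\Delta$ if it is a concatenation
$\gamma_0\cdots\gamma_k$ with $\gamma_i\subset T_i$, where $T_0,\dots,T_k$ are
distinct tiles and consecutive ones share an edge.
\end{defn}

Any two points of $\tU$ are joined by a taut path.

\begin{lem}
\label{lem:taut}
Suppose that the triangles of $\Delta$ have diameter at most $\eps/2$. If a taut
path from $\tx$ to $\ty$ has $n$ non-overlapping subpaths of diameter greater than
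$2\eps$, then $\lambda(\tx,\ty)\ge n$.
\end{lem}

\begin{proof}
Let $T_0,\dots,T_k$ be the tiles of the taut path, and let $\sigma$ be any path
from $\tx$ to~$\ty$. The edge $T_{i-1}\cap T_i$ separates the earlier tiles from
the later ones. Hence there are times $s_0\le\dots\le s_k$ with
$\sigma(s_i)\in T_i$.

By hypothesis there are indices $i_1\le j_1\le i_2\le\dots\le i_n\le j_n$ such
that $T_{i_l}$ and $T_{j_l}$ contain points whose projections are more than
$2\eps$ apart. The projections of $\sigma(s_{i_l})$ and $\sigma(s_{j_l})$ are then
more than $\eps$ apart. So a subdivision of $\sigma$ into subpaths of diameter at
most $\eps$ has a cut in each of the $n$ disjoint intervals
$(s_{i_l},s_{j_l})$.
\end{proof}

\subsection{The flaring inequality}

\begin{thm}[Flaring]
\label{thm:flaring}
For every $\eps\in(0,\eps_0]$ there are $N\ge1$ and $\delta(\eps)\in(0,\eps)$ with
the following property. Let $F$ be a $\delta(\eps)$-dense finite invariant set,
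and $\tP$ be a lift of $\Phi$ to~$\tU$. Then, for all $\tx,\ty\in\tU$,
\begin{equation}
\label{eq:flaring}
\lambda(\tP^N\tx,\tP^N\ty)+\lambda(\tP^{-N}\tx,\tP^{-N}\ty)\ \ge\
4\lambda(\tx,\ty).
\end{equation}
Consequently, for every $j\ge0$,
\begin{equation}
\label{eq:exponential}
\max_{|n|\le jN}\lambda(\tP^n\tx,\tP^n\ty)\ \ge\ 2^j\lambda(\tx,\ty).
\end{equation}
\end{thm}

\begin{proof}
Take $N$ from~\eqref{eq:growth} with $\eta=\eps/4$. For small $\delta$, a
$\delta$-dense finite set is the vertex set of a Delaunay triangulation $\Delta$,
whose triangles have diameter at most $2\delta$. Since $F$ is invariant,
$\Phi^{N}\Delta$ and $\Phi^{-N}\Delta$ are also triangulations with vertex
set~$F$. Choose $\delta(\eps)$ so that their triangles have diameter at most
$\eps/2$.

Let $\gamma$ be a path from $\tx$ to $\ty$ which is taut for~$\Delta$. Cut
successive subpaths of diameter exactly $\eps$ from $\gamma$, until what remains
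has diameter at most~$\eps$. There are at least $\lambda(\tx,\ty)$ of these
subpaths, and each contains four non-overlapping subpaths of diameter at least
$\eps/4$. By~\eqref{eq:growth}, each of the latter has an image of diameter
greater than $2\eps$ under $\Phi^N$ or under $\Phi^{-N}$. The paths
$\tP^{\pm N}\gamma$ are taut for $\Phi^{\pm N}\Delta$, so~\eqref{eq:flaring}
follows from Lemma~\ref{lem:taut}. Induction gives~\eqref{eq:exponential}.
\end{proof}

Write $\delta_0=\delta(\eps_0)$.

\begin{lem}
\label{lem:small-disk}
Let $F$ be a $\delta_0$-dense finite invariant set. Every essential curve which
is periodic up to isotopy bounds a disk $D$ such that $D\cap F$ lies in a closed
ball of radius $2\eps_0$.
\end{lem}

\begin{proof}
Take $\eps=\eps_0$. For a deck transformation $\tau$, put
$\|\tau\|=\lim_{k\to\infty}\lambda(\tx,\tau^k\tx)/k$. By~\eqref{eq:triangle} the
limit exists, is independent of $\tx$, and is invariant under conjugacy and
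inversion. By~\eqref{eq:flaring},
\[
\|\Phi^N_*\tau\|+\|\Phi^{-N}_*\tau\|\ge4\|\tau\|.
\]
Let $\tau$ represent the given curve~$C$. Then $\|\Phi_*^n\tau\|$ is bounded
in~$n$, and so $\|\tau\|=0$.

The deck group acts freely on the dual tree of the triangulation $\Delta$ used
above, so $\tau$ translates a bi-infinite chain of distinct tiles. Hence $C$ is
freely homotopic in $U$ to a loop all of whose powers lift to taut paths. If
this loop had diameter greater than $2\eps_0$, Lemma~\ref{lem:taut} would give
$\|\tau\|\ge1$. (We may assume $\delta_0\le\eps_0/4$, so that the lemma applies
to~$\Delta$.) The loop therefore lies in a closed ball $B$ of radius $2\eps_0$.
In particular $C$ bounds a disk in~$S$.

If $S$ is the sphere, then $C$ is null-homologous in $S\setminus\{u,v\}$ for any
$u,v\in F\setminus B$. So $F\setminus B$ lies on one side of $C$, and we take $D$
to be the other side. Otherwise let $D$ be the disk bounded by~$C$. For
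$u\in F\setminus B$ the curve $C$ is null-homotopic in $S\setminus\{u\}$, so
$u\notin D$.
\end{proof}

The use of prime periods in the next lemma follows Boyland~\cite{Boy}.

\begin{lem}
\label{lem:pA}
A finite union $F$ of $\delta_0$-dense periodic orbits with distinct prime
periods is pseudo-Anosov.
\end{lem}

\begin{proof}
There are four points of $F$ at mutual distances greater than $4\eps_0$. A curve
which separates two of them from the other two is not periodic, by
Lemma~\ref{lem:small-disk}. So the class of $\Phi$ has infinite order.

Suppose that there is a reducing system, and isotope $\Phi$ relative to $F$ so
that it preserves the system. Each curve of the system bounds a disk. Among
these disks choose one, $D$, which contains the fewest points of~$F$. Its
interior contains no curve of the system, so any two of its images are equal or
have disjoint interiors. Let $q$ be the period of~$D$.

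If $q=1$, then each orbit in $F$ lies on one side of~$\partial D$. This
contradicts Lemma~\ref{lem:small-disk}, since none of the orbits lies in a ball
of radius $2\eps_0$. If $q>1$, then an orbit which meets $D$ has period divisible
by~$q$. It therefore has period $q$ and meets $D$ once. The periods are distinct,
so $D$ contains only one point of $F$, and $\partial D$ is not essential. The
result follows from (M1).
\end{proof}

\section{Persistence of models}
\label{sec:persistence}

In this section we pass from the braid types of single orbits to a
semi-conjugacy (Theorem~\ref{thm:persistence}). In the first two subsections
$\Phi$ is a model with generating sequence $(P_n)$. After discarding finitely
many terms, we assume that every $P_n$ is $\delta_0$-dense. By
Lemma~\ref{lem:pA}, each orbit $P_m$ and each set
\[
F_m=P_1\cup\dots\cup P_m
\]
is then pseudo-Anosov.

\subsection{One orbit forces many}
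The continuation argument in the next proof is that of Asimov and
Franks~\cite{AF} and Hall~\cite{Hall}. Flaring supplies its hypotheses.

\begin{lem}
\label{lem:forcing}
Fix~$m$. If $n$ is large enough, then every homeomorphism $g$ which has an orbit
with the braid type of $P_n$ has an invariant set with the braid type of~$F_m$.
\end{lem}

\begin{proof}
Pick $a_i\in P_i$ for $1\le i\le m$. Choose $\eps\le\eps_0$ so that, for each $i$,
no other fixed point of $\Phi^{p_i}$ is within distance $\eps$ of~$a_i$. Let $n>m$
be so large that $P_n$ is $\delta(\eps)$-dense, and put $U=S\setminus P_n$. After
conjugating $g$, there is an isotopy $(f_t)$ relative to $P_n$ from $f_0=\Phi$ to
$f_1=g$. Let $(\tf_t)$ be a lift of it to~$\tU$.

Fix $i$, and write $a=a_i$ and $p=p_i$. Let $G_0$ be a lift of $\Phi^p$ which fixes
a lift $\ta$ of $a$, and continue it to a path $(G_t)$ of lifts of~$f_t^p$. Define
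\[
Z_i=\{(t,x)\in[0,1]\times U\,:\, x\text{ has a lift which is fixed by }G_t\}.
\]
No point of $P_n$ is fixed by $f_t^p$, so the set of all
$(t,x)\in[0,1]\times U$ with $f_t^p(x)=x$ is compact. The Nielsen class $Z_i$ is
an open and closed subset of it. We need two further properties of~$Z_i$.

First, $(0,x)\in Z_i$ only if $x=a$. For if $G_0\tx=\tx$, then
$\lambda(\tP^k\tx,\tP^k\ta)$ is periodic in~$k$. By~\eqref{eq:exponential} we have
$\lambda(\tx,\ta)=0$, so $d(x,a)\le\eps$ and $x=a$.

Second, if $(t,x)\in Z_i$ then $x$ has least period $p$ under~$f_t$. Otherwise
$f_t(x)=x$, since $p$ is prime. Let $\tx$ be a lift fixed by $G_t$, and $\tau$ be the
deck transformation with $\tau\tf_t\tx=\tx$. The conjugate of $G_t$ by $\tau\tf_t$
is a lift of $f_t^p$ which fixes $\tx$, so it equals~$G_t$. The commutator of
$\tau\tf_s$ and $G_s$ is a deck transformation which depends continuously on $s$,
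so $\tau\tf_0$ commutes with~$G_0$. Then $G_0$ fixes $\tau\tf_0\ta$, so
$(0,\Phi(a))\in Z_i$. This contradicts the first property.

Now consider the points $(t,x_1,\dots,x_m)$ with $(t,x_i)\in Z_i$ for all~$i$. The
$f_t$-orbits of the $x_i$ have periods $p_1,\dots,p_m$, so they are disjoint, and
the braid type of their union is locally constant. Let $Z$ be the set of such
points for which this braid type is that of~$F_m$. Then $Z$ is open and closed in
the compact fixed point set of the homotopy
$f_t^{p_1}\times\dots\times f_t^{p_m}$ of~$U^m$. The fixed point index of the
slice of $Z$ at time $t$ is therefore independent of~$t$~\cite{Dold}. The slice
at $t=0$ is the single point $(a_1,\dots,a_m)$, whose index is the product of the
indices of the~$a_i$. This is not zero, so the slice at $t=1$ is non-empty.
\end{proof}

\subsection{Markings}

\begin{defn}[Marking]
Let $\Psi$ and $g$ be homeomorphisms of $S$, and $E_1\subset E_2\subset\cdots$ be
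finite $\Psi$-invariant sets whose union $A$ is dense. A \emph{marking of $\Psi$
in $g$} is a sequence of homeomorphisms $\varphi_m$ such that, for all $m$,
\[
\varphi_m\Psi\simeq_{E_m}g\varphi_m\qquad\text{and}\qquad
\varphi_{m+1}\simeq_{E_m}\varphi_m.
\]
We denote by $\iota\colon A\to S$ the injection which agrees with $\varphi_m$
on~$E_m$. It satisfies $\iota\Psi=g\iota$.
\end{defn}

We will construct a marking by taking limits, and must prevent orbits from
collapsing in the process.

\begin{defn}[Admissible]
A homeomorphism of the sphere is \emph{admissible} if it is a $C^1$
diffeomorphism, or has finitely many periodic points of each period. If $S$ is
not the sphere, then every homeomorphism of $S$ is admissible.
\end{defn}

\begin{lem}
\label{lem:collapse}
Let $g$ be admissible. A sequence $(Q_n)$ of pseudo-Anosov orbits of $g$, all of
the same prime period $p$, cannot converge to a single point.
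\end{lem}

\begin{proof}
Suppose that $Q_n\to z$, so that $g(z)=z$. If $S$ is not the sphere, take disk
neighborhoods $B'$ and $B$ of $z$ with $B'$ in the interior of $B\cap g(B)$. For
large $n$, both $\partial B$ and $g(\partial B)$ are isotopic to $\partial B'$ in
$S\setminus Q_n$. This curve is essential, contradicting (M1).

On the sphere we have $p\ge5$, and only the $C^1$ case needs proof. In a
stereographic chart about $z$, translate a point of $Q_n$ to the origin and dilate
so that $Q_n$ has Euclidean diameter~$1$. Along a subsequence, the resulting
conjugates of $g$ converge to an affine map $L$ with linear part $Dg(z)$. The
convergence is locally uniform in the plane and hence, the maps being
homeomorphisms, uniform on the sphere. We may assume that the rescaled orbits
converge to an orbit of~$L$. This has diameter $1$, and so has period~$p$.

The centroid of this orbit is fixed by $L$, so $Dg(z)$ has a primitive $p$th root
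of unity as an eigenvalue. Hence $L$ is conjugate to a rotation of order~$p$.
Since braid types are locally constant, $Q_n$ has a braid type of finite order
for large $n$, a contradiction.
\end{proof}

\begin{lem}
\label{lem:marking}
If $g$ is admissible and realizes the braid type of every $P_n$, then there is a
marking of $\Phi$ in $g$ with $E_m=F_m$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:forcing} there are homeomorphisms $\psi_n$ with
$\psi_n\Phi\simeq_{F_n}g\psi_n$. This property is retained on passing to a
subsequence, and on replacing $\psi_n$ with $\psi_n\Phi^j$.

Let $C_m$ be the group of isotopy classes relative to $F_m$ which fix $F_m$
pointwise and commute with the class of~$\Phi$. By (M2), the class of
$\Phi^{p_1\cdots p_m}$ generates a subgroup of finite index in~$C_m$. The
forgetful homomorphism $C_m\to C_1$ is injective on this subgroup, because $F_1$
is pseudo-Anosov. It therefore has finite kernel.

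Suppose that $\psi_n|_{F_m}$ converges to a map $\iota$, so that
$\iota\Phi=g\iota$. By Lemma~\ref{lem:collapse}, $\iota(P_i)$ is not a single
point, so it is an orbit of period~$p_i$. These periods are distinct, so $\iota$
is injective. Hence there are homeomorphisms $k_{n,m}$, converging to the
identity as $n\to\infty$, such that $\psi_{n,m}=k_{n,m}\psi_n$ agrees with $\iota$
on~$F_m$. By (M3), for all large~$n$,
\begin{equation}
\label{eq:corrected}
\psi_{n,m}\Phi\simeq_{F_m}g\psi_{n,m},\qquad\text{and}\qquad
\psi_{n,m}\simeq_{F_l}\psi_{n,l}\quad\text{for }l<m.
\end{equation}
In particular, for large $n$ the classes of the $\psi_{n,m}$ relative to $F_m$ lie
in a single left coset of~$C_m$.

We apply this first with $m=1$, along a subsequence for which $\psi_n|_{F_1}$
converges. Along a further subsequence, there are a homeomorphism $\psi$ and
multiples $j_n$ of $p_1$ with $\psi_{n,1}\simeq_{F_1}\psi\Phi^{j_n}$. Replace
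$\psi_n$ with $\psi_n\Phi^{-j_n}$. This does not change $\psi_n|_{F_1}$, and it
makes the class of $\psi_{n,1}$ relative to $F_1$ independent of~$n$.

Now pass to a diagonal subsequence along which $\psi_n|_{F_m}$ converges for
every~$m$. For fixed $m$ and large $n$, the classes of the $\psi_{n,m}$ lie in a
single coset of the kernel of $C_m\to C_1$, and so take finitely many values.
After a second diagonal argument, they are eventually constant for each~$m$. Let
$\varphi_m$ represent the constant class. By~\eqref{eq:corrected}, $(\varphi_m)$
is a marking.
\end{proof}

\subsection{Continuity}
The next lemma is a form of Handel's global shadowing argument~\cite{Han85},
with flaring in place of the pseudo-Anosov foliations.

\begin{lem}
\label{lem:continuity}
Let $\Phi$ be continuum-wise expansive, and $(\varphi_n)$ be a marking of $\Phi$ in
a homeomorphism~$g$. Let $E\subset A$ be a finite invariant set, possibly empty,
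and let $\eps>0$. Then there is $\eta>0$ with the following property. Suppose that
$a,b\in A\setminus E$, and that $\alpha$ is a path in $S\setminus\iota(E)$ from
$\iota(a)$ to $\iota(b)$ with $\diam\alpha<\eta$. Then, for all large $n$, the path
$\varphi_n^{-1}\alpha$ is homotopic in $S\setminus E$, with its endpoints fixed, to
a path of diameter at most~$\eps$.

In particular, $\iota^{-1}\colon\iota(A)\to A$ is uniformly continuous.
\end{lem}

\begin{proof}
We may assume that $\eps\le\eps_0$. Choose three disjoint $\delta(\eps)$-dense
finite invariant subsets of~$A$. One of them contains neither $a$ nor $b$; let $F$
be its union with~$E$. There are only three possibilities for $F$, so we may let
$\eta$ depend on~$F$. After a small homotopy, $\alpha$ is disjoint from $\iota(F)$.

Fix $m$ with $F\subset E_m$. Replacing $g$ with $\varphi_m^{-1}g\varphi_m$, and
$\varphi_n$ with $\varphi_m^{-1}\varphi_n$, affects only the value of~$\eta$. We may
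therefore assume that $g\simeq_F\Phi$, and that $\varphi_n$ is isotopic to the
identity relative to $F$ for $n\ge m$. Let $U=S\setminus F$, and choose a
lift~$\tP$. Lifting these isotopies, starting from $\tP$ and from the identity,
gives lifts $\tg$ and~$\tp_n$.

The tracks of an isotopy of $S$ can be cut into a bounded number of subpaths of
diameter at most~$\eps$. So, with $N$ as in Theorem~\ref{thm:flaring}, there are
constants $C$ and $C_n$ such that
\begin{equation}
\label{eq:displacement}
\lambda(\tP^{\pm N}\tz,\tg^{\pm N}\tz)\le C\qquad\text{and}\qquad
\lambda(\tz,\tp_n\tz)\le C_n\qquad\text{for all }\tz\in\tU.
\end{equation}
The main step is to show that on marked points the second bound can be taken
independent of~$n$.

The lifts $\tp_n\tP$ and $\tg\tp_n$ induce the same automorphism of the deck
group, which has trivial center. Hence an isotopy from $\varphi_n\Phi$ to
$g\varphi_n$ relative to $E_n$ lifts to an isotopy between them. It follows that
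they agree at every lift $\tx$ of a point of $E_n\setminus F$. For such $\tx$, put
\[
u_k=\lambda(\tP^k\tx,\ \tg^k\tp_n\tx)=\lambda(\tP^k\tx,\ \tp_n\tP^k\tx)\le C_n.
\]
Applying~\eqref{eq:flaring} to the pair of points which defines $u_k$, and then
using~\eqref{eq:triangle} and~\eqref{eq:displacement}, gives
\[
4u_k\le u_{k+N}+u_{k-N}+2C+2.
\]
Since $\sup_ku_k$ is finite, we conclude that $u_k\le C+1$ for all~$k$.

Choose $j$ with $2^j>2C+4$. Choose $\eta$ so that $\diam\alpha<\eta$ implies
$\diam g^k\alpha\le\eps$ for $|k|\le jN$. Let $n\ge m$ be such that $a,b\in E_n$,
and lift $\varphi_n^{-1}\alpha$ to a path from $\ta$ to~$\tb$. Then $\tp_n\ta$ and
$\tp_n\tb$ are joined by a lift of $\alpha$, so
$\lambda(\tg^k\tp_n\ta,\tg^k\tp_n\tb)=0$ for $|k|\le jN$. Therefore
\[
\lambda(\tP^k\ta,\tP^k\tb)\le2(C+1)+2<2^j\qquad\text{for }|k|\le jN.
\]
By~\eqref{eq:exponential}, $\lambda(\ta,\tb)=0$. So $\varphi_n^{-1}\alpha$ is
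homotopic in $U$, and hence in $S\setminus E$, to a path of diameter at
most~$\eps$.
\end{proof}

\begin{cor}
\label{cor:conjugacy}
Suppose in addition that $g$ is continuum-wise expansive and that $\iota(A)$ is
dense. Then $\iota$ extends to an orientation-preserving conjugacy from $\Phi$
to~$g$.
\end{cor}

\begin{proof}
The sequence $(\varphi_n^{-1})$ is a marking of $g$ in~$\Phi$. So $\iota$ and
$\iota^{-1}$ are both uniformly continuous, and $\iota^{-1}$ extends to a
continuous bijection $\theta\colon S\to S$ with $\theta g=\Phi\theta$. It remains
to check that $\theta$ preserves orientation.

Take $E$ with at least two points, and a small loop $\alpha$ around one point of
$\iota(E)$. Let $\eps$ be much smaller than $\eps_0$ and than the distance from
$\theta\alpha$ to $E$, and take $\eta$ from Lemma~\ref{lem:continuity}. After a
perturbation, $\alpha$ is a concatenation of paths $\alpha_i$ with endpoints in
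$\iota(A)$, such that $\diam\alpha_i<\eta$ and $\diam\theta\alpha_i\le\eps$. For
large $n$, the path $\varphi_n^{-1}\alpha_i$ is homotopic in $S\setminus E$ to a
path of diameter at most $\eps$, and hence to $\theta\alpha_i$. So $\theta\alpha$
and $\varphi_n^{-1}\alpha$ represent the same non-zero element of
$H_1(S\setminus E;\Z)$. Since $\varphi_n$ preserves orientation, so does~$\theta$.
\end{proof}

We summarize the results of this section.

\begin{thm}[Persistence]
\label{thm:persistence}
Let $\Phi$ be a model, and $g$ be an admissible homeomorphism which realizes the
braid types of infinitely many of the orbits in a generating sequence
for~$\Phi$. Then there is a marking of $\Phi$ in $g$ whose sets $E_m$ are
pseudo-Anosov. If $Z$ is the closure of $\iota(A)$, then $\iota^{-1}$ extends to a
continuous surjection $\theta\colon Z\to S$ with $\theta g=\Phi\theta$. In
particular $h(g)\ge h(g|_Z)\ge h(\Phi)$.
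\end{thm}

\begin{proof}
A subsequence of a generating sequence is a generating sequence, so
Lemmas~\ref{lem:marking} and~\ref{lem:continuity} apply. The image of $\theta$ is
compact and contains the dense set~$A$.
\end{proof}

\section{The model of a class}
\label{sec:model}

In this section $f$ is a diffeomorphism and $\cS$ is a class with $f(\cS)=\cS$.
We collapse the continua which avoid the invariant manifolds of $\cS$, and show
that the quotient is a model when its fibers are cellular
(Theorem~\ref{thm:model}). Quadrilaterals are used as in~\cite{BCS,CGLT}.

\subsection{Inert continua}

\begin{defns}[Inert, crossing]
A continuum $C$ is \emph{inert} if it is disjoint from $W^s(q)\cup W^u(q')$ for
some $q,q'\in\cS$. It \emph{crosses} a quadrilateral $R$ if it meets both the
interior and the complement of~$R$.
\end{defns}

Points are inert, and so are the images of an inert continuum under
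$f^{\pm1}$.

\begin{lem}
\label{lem:inert}
For a continuum $C$ the following are equivalent.
\begin{enumerate}[(a)]
\item $C$ is not inert.
\item $C$ meets $W^s(q)$ for every $q\in\cS$, or meets $W^u(q)$ for every
$q\in\cS$.
\item $C$ meets the stable manifolds of two distinct good saddles, or the
unstable manifolds of two distinct good saddles.
\item $f^n(C)$ crosses a quadrilateral for some $n\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). If (c) holds with saddles $q_1$ and
$q_2$, then some iterate of $C$ passes as close as we like to both of them. It
therefore crosses a small quadrilateral around $q_1$, which gives~(d).

Suppose that $f^n(C)$ crosses $R$, and let $q,q'\in\cS$. Extend the sides of $R$
slightly, and use (H2) to approximate them by arcs of $W^s(q)$ and $W^u(q')$.
These arcs bound a disk which is still crossed by $f^n(C)$. So $f^n(C)$ meets
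$W^s(q)\cup W^u(q')$. Thus $f^n(C)$ is not inert, and neither is~$C$.
\end{proof}

There are infinitely many good saddles. So, by (b) and (c), the union of two
intersecting inert continua is inert. Condition (d) is open in the Hausdorff
metric, so a limit of inert continua is inert. It follows that the closure of
the union of all inert continua through a given point is inert. The maximal
inert continua therefore form an upper semi-continuous decomposition of $S$,
whose elements are permuted by~$f$.

\begin{defns}[Fiber, filling]
The maximal inert continua are the \emph{fibers} of~$\cS$. The class $\cS$
\emph{fills} if all of its fibers are cellular.
\end{defns}

By Lemma~\ref{lem:inert}(d), a fiber which meets the interior of a quadrilateral
is contained in that quadrilateral. In particular the fiber of a two-sided point
is a single point.

\begin{lem}
\label{lem:cellular}
If $S$ is the sphere then $\cS$ fills. For any $S$, if $F$ is a pseudo-Anosov
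finite invariant set, then one of the following holds.
\begin{enumerate}[(a)]
\item $\cS$ fills, and each fiber contains at most one point of~$F$.
\item There is an invariant fiber $D$ such that $S\setminus D$ is an open disk
containing at most one point of~$F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be a non-empty finite union of fibers. By Lemma~\ref{lem:inert}(c), there
is a good saddle $q$ such that the connected set $W^s(q)\cup W^u(q)$ is disjoint
from~$E$. Suppose that $W$ is a component of $S\setminus E$ which does not
contain this set. Then $\overline{W}$ is an inert continuum which meets $E$, so
$W\subset E$, which is absurd. Hence $S\setminus E$ is connected.

It follows that $H_1(S)$ maps onto
$H_1(S,S\setminus E)\cong\check H^1(E)$. So only finitely many fibers $D$ have
$\check H^1(D)\ne0$, and none does if $S$ is the sphere. Duality also shows that
$S\setminus E$ has finitely generated homology, and so is the interior of a
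compact surface. Thus $E$ has a neighborhood $V$ which is a compact subsurface,
such that $V\setminus E$ is a union of half-open annuli. Each component $V_0$ of
$V$ contains one fiber $D$ of $E$, which is a nested intersection of copies
of~$V_0$. Therefore $D$ is cellular if and only if $V_0$ is a disk, if and only if
$\check H^1(D)=0$. This proves the first statement.

Now let $E$ be the union of those fibers which are not cellular or contain at
least two points of~$F$. It is an invariant finite union of fibers, and if it is
empty then (a) holds. Otherwise choose $V$ so that $V\setminus E$ is disjoint
from~$F$. Since $f$ permutes the ends of $S\setminus E$, each component of
$\partial V$ is periodic up to isotopy in $S\setminus F$. By (M1), it bounds a disk
containing at most one point of~$F$.

As $S\setminus V$ is connected, each component $V_0$ of $V$ therefore has a single
boundary curve. By the definition of $E$, no component of $V$ is a disk with at
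most one point of~$F$. So $S\setminus V_0$ is such a disk, and it contains no
other component of~$V$. Hence $E$ is a single fiber, and (b) holds.
\end{proof}

\subsection{The quotient}
Suppose that $\cS$ fills. By Moore's theorem and its extension to
surfaces~\cite[Section~25]{Dav}, the space of fibers can be identified with $S$
in such a way that the quotient map $\pi\colon S\to S$ is a uniform limit of
homeomorphisms.

\begin{defn}[$M(f,\cS)$]
We write $M(f,\cS)$ for the homeomorphism $\Phi$ with $\Phi\pi=\pi f$. It is well
defined up to conjugacy. When $f$ is primitive we write~$M(f)$.
\end{defn}

If a homeomorphism $\pi'$ is close to $\pi$, then $\pi'f$ is close to $\Phi\pi'$,
and so $\pi'f\pi'^{-1}$ is close to~$\Phi$.

\begin{lem}\mbox{}
\label{lem:transfer}
\begin{enumerate}[(a)]
\item For each finite invariant set $F$ on which $\pi$ is injective, there is a
homeomorphism $\pi_F$ which agrees with $\pi$ on $F$ and satisfies
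$\pi_Ff\simeq_F\Phi\pi_F$. These can be chosen so that $\pi_{F'}\simeq_F\pi_F$
whenever $F\subset F'$.
\item Every periodic orbit of $\Phi$ is the injective image of a periodic orbit
of $f$, which has the same braid type.
\end{enumerate}
\end{lem}

\begin{proof}
There are homeomorphisms arbitrarily close to $\pi$ which agree with it on~$F$.
By (M3), applied to $\pi(F)$, those which are close enough lie in a single
isotopy class relative to $F$, and have the properties in~(a). For~(b), a
cellular continuum which is invariant under $f^n$ contains a fixed point of
$f^n$, by the Cartwright-Littlewood theorem~\cite{CL}.
\end{proof}

\begin{thm}
\label{thm:model}
If $\cS$ fills, then $\Phi=M(f,\cS)$ is a model. The images of the good saddles
are dense in $S$, and $h(\Phi)\ge h(f|_K)$ for every horseshoe $K$ of~$\cS$.
\end{thm}

\begin{proof}
Fix distinct good saddles $q_1$ and $q_2$. If $C$ is a continuum which is not a
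point, then $\pi^{-1}(C)$ is a continuum which is not inert. By
Lemma~\ref{lem:inert}(b), we have
$\sup_n\diam\Phi^n(C)\ge d(\pi q_1,\pi q_2)>0$. So $\Phi$ is continuum-wise
expansive.

Let $W$ be a non-empty open set. It contains a continuum which is not a point,
so $\pi^{-1}(W)$ meets $W^s(q_1)$ or $W^u(q_1)$. By symmetry, assume the former.
The fiber of $q_1$ is a point, so $\pi$ is not constant on $W^s(q_1)$. There is
therefore a compact arc $\alpha\subset W^s(q_1)\cap\pi^{-1}(W)$ on which $\pi$ is
not constant. This arc is not inert, so by Lemma~\ref{lem:transverse} it has a
transverse intersection with $W^u(q)$ for some $q\in\cS$. By (H1), the open set
$\pi^{-1}(W)$ meets a horseshoe of $\cS$, and so it contains a good saddle.

Given $\delta>0$, we can therefore use (H1) to find a mixing horseshoe $K$ of
$\cS$ such that $\pi(K)$ is $\delta$-dense. For every large prime $p$, it contains
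an orbit $P$ of good saddles, of period $p$, such that $\pi(P)$ is
$2\delta$-dense. Let $q\in P$. The fibers over points near $\pi(q)$ lie near $q$,
and those which are fixed by $f^p$ contain fixed points of~$f^p$. So $\pi(q)$ is
an isolated fixed point of~$\Phi^p$. Let $B$ be a small disk around it. If $\pi'$
is a homeomorphism close to $\pi$, then $\pi'f^p\pi'^{-1}$ is close to $\Phi^p$, and
its only fixed point in $B$ is $\pi'(q)$. So $\pi(q)$ has the same index $\pm1$ as
the saddle~$q$. Letting $\delta\to0$ gives a generating sequence.

Finally, the measure of maximal entropy of a horseshoe gives full measure to its
two-sided points, by (H3), and $\pi$ is injective on these points.
\end{proof}

\subsection{The primitive case}

\begin{thm}[The model of a primitive diffeomorphism]
\label{thm:primitive}
Let $f$ be primitive, and suppose that $S$ is the sphere or that
$\pA(f)\ne\emptyset$. Then the class of $f$ fills, $M(f)$ is a model, and
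\[
h(M(f))=h(f),\qquad \pA(M(f))=\pA(f).
\]
For every ergodic measure of positive entropy, the fiber through almost every
point is a single point.
\end{thm}

\begin{proof}
We prove the last statement first, as in~\cite{CGLT}. By (E3), for every
$t\in(0,1)$ the points whose fibers have diameter at least $t$ form a set of
measure less than~$t$. These sets increase as $t$ decreases, so they all have
measure zero. By the variational principle, $h(f|_D)=0$ for every invariant
fiber~$D$.

Let $F$ be a pseudo-Anosov periodic orbit. We claim that alternative~(b) of
Lemma~\ref{lem:cellular} does not occur. Suppose that it does. Blow up the points
of $F$ to circles, so that $f$ induces a homeomorphism $\hat f$ of a compact
surface with boundary. The non-singular interior fixed points of the $n$th power
of the pseudo-Anosov representative lie in distinct essential Nielsen classes,
and their number grows exponentially with~$n$~\cite{Boy}. The lift which defines
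such a class has exactly one fixed point, and so commutes with no non-trivial
deck transformation. Each of the corresponding Nielsen classes of $\hat f^n$ is
non-empty, and no non-trivial loop based at one of its points is preserved up to
homotopy by~$\hat f^n$.

If the invariant disk $S\setminus D$ is disjoint from $F$, then all of the fixed
points of $f^n$ in it are Nielsen equivalent. If it contains a point of $F$, then
each of its other fixed points is the base point of a non-trivial loop which is
preserved up to homotopy. In either case, all but at most one of our classes lie
over~$D$. Fixed points of $\hat f^n$ in distinct Nielsen classes are
$(n,\eps)$-separated, for an $\eps$ which is independent of~$n$~\cite{Jiang}. So
the restriction of $\hat f$ to the preimage of $D$ has positive entropy. The
boundary circles carry no entropy, so $h(f|_D)>0$. This contradiction proves the
claim.

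It follows from Lemma~\ref{lem:cellular} that the class fills, and that $\pi$ is
injective on every pseudo-Anosov orbit. So $\pA(M(f))=\pA(f)$ by
Lemma~\ref{lem:transfer}. The remaining statements follow from
Theorem~\ref{thm:model} and (E1).
\end{proof}

\section{Rigidity}
\label{sec:rigidity}

In this section we show that the semi-conjugacy of
Theorem~\ref{thm:persistence} becomes a conjugacy of models when no entropy is
lost. The classification is then a short deduction.

\subsection{The case of equal entropy}

\begin{thm}
\label{thm:recognition}
Let $\Phi$ be a model, and $g$ be a diffeomorphism which realizes the braid types
of infinitely many of the orbits in a generating sequence for~$\Phi$. If
$h(g)\le h(\Phi)$, then $g$ has an invariant class $\cS$ which fills, such that
$M(g,\cS)$ is conjugate to~$\Phi$.
\end{thm}

\begin{proof}
Let $(\varphi_m)$, $E_m$, $\iota$, $Z$, and $\theta$ be given by
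Theorem~\ref{thm:persistence}. Then $h(g|_Z)=h(g)$, and this entropy is positive
because $g$ has a pseudo-Anosov orbit. By (E2), $Z$ contains a class~$\cS$. Let $k$
be its period. We apply Section~\ref{sec:model} to $g^k$ and~$\cS$.

The sets $\iota(E_m)$ are pseudo-Anosov for~$g^k$. Their union accumulates on
every good saddle of $\cS$, and the fibers of good saddles are points. By upper
semi-continuity, $\iota(E_m)$ meets at least three fibers when $m$ is large. This
excludes alternative~(b) of Lemma~\ref{lem:cellular}. So $\cS$ fills, and $\pi$ is
injective on $\iota(A)$.

Write $\Psi=M(g^k,\cS)$. By Lemma~\ref{lem:transfer}(a), the homeomorphisms
$\pi_{\iota(E_m)}\circ\varphi_m$ form a marking of $\Phi^k$ in $\Psi$, whose
associated injection is~$\pi\iota$. Both $\Phi^k$ and $\Psi$ are continuum-wise
expansive. The closure of $\pi\iota(A)$ is $\pi(Z)$, which contains $\pi(\cS)$ and
so equals $S$ by Theorem~\ref{thm:model}. By Corollary~\ref{cor:conjugacy},
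$\pi\iota$ extends to a conjugacy $\kappa$ from $\Phi^k$ to~$\Psi$.

It remains to show that $k=1$. We have $\kappa\theta=\pi$ on $\iota(A)$, and hence
on~$Z$. Therefore $\pi g=\kappa\Phi\kappa^{-1}\pi$ on~$Z$. So if $q_1$ and $q_2$ are
distinct good saddles of $\cS$, then $g(q_1)$ and $g(q_2)$ lie in different
fibers. These two saddles are related, so they are joined by an arc of
$W^u(g(q_1))$ followed by an arc of $W^s(g(q_2))$. At least one of the two arcs is
not inert.

For classes $\cS_1$ and $\cS_2$, write $\cS_1\to\cS_2$ if an unstable manifold of
$\cS_1$ has a transverse intersection with a stable manifold of~$\cS_2$. This
relation is preserved by $g$, and is transitive by the inclination lemma. By
Lemma~\ref{lem:transverse}, applied to $g^k$ or $g^{-k}$, either $\cS\to g(\cS)$ or
$g(\cS)\to\cS$. Since $g^k(\cS)=\cS$, each of these implies the other. Hence
$g(\cS)=\cS$.
\end{proof}

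\subsection{Classification}

\begin{thm}[Braid types are a complete invariant]
\label{thm:classification}
Let $f$ and $g$ be primitive diffeomorphisms of~$S$. If $S$ is not the sphere,
suppose that $\pA(f)$ and $\pA(g)$ are non-empty. If $\pA(f)\subset\pA(g)$ then
$h(f)\le h(g)$. Moreover, the following are equivalent.
\begin{enumerate}[(a)]
\item $\pA(f)=\pA(g)$.
\item $\pA(f)\subset\pA(g)$ and $h(f)=h(g)$.
\item $M(f)$ and $M(g)$ are conjugate.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:primitive}, $\Phi=M(f)$ is a model with $h(\Phi)=h(f)$ and
$\pA(\Phi)=\pA(f)$. By Lemma~\ref{lem:pA}, all but finitely many of the orbits in
a generating sequence are pseudo-Anosov. So if $\pA(f)\subset\pA(g)$, then $g$
realizes their braid types, and $h(f)\le h(g)$ by
Theorem~\ref{thm:persistence}. By symmetry, (a) implies~(b). Since $g$ has only
one class, (b) implies (c) by Theorem~\ref{thm:recognition}. Finally, (c) implies
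(a) by Theorem~\ref{thm:primitive}.
\end{proof}

\begin{thm}[Arbitrary sphere diffeomorphisms]
\label{thm:sphere}
Let $f$ and $g$ be diffeomorphisms of the sphere with $h(f)>0$ and
$\BT(f)\subset\BT(g)$. Then $h(f)\le h(g)$. If $h(f)=h(g)$, then there are $k\ge1$
and a model $\Phi$ of entropy $k\,h(f)$ which is a factor of both $f^k$ and $g^k$,
by semi-conjugacies with cellular fibers.
\end{thm}

\begin{proof}
Take $\cS$ and $k$ from (E1). By Lemma~\ref{lem:cellular} and
Theorem~\ref{thm:model}, $\Phi=M(f^k,\cS)$ is a model of entropy $k\,h(f)$. By
Lemma~\ref{lem:transfer}(b), $\pA(\Phi)\subset\pA(f^k)$.

Let $P'$ be a pseudo-Anosov orbit of $f^k$, and $P$ be the orbit of $f$ which
contains it. The braid type of $P$ belongs to $\BT(f)$. For otherwise some power
of $f$ would be isotopic to a product of Dehn twists about disjoint curves,
relative to $P$ and hence relative to~$P'$. So there is a homeomorphism $\varphi$
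with $\varphi f\simeq_Pg\varphi$, and $\varphi(P')$ is an orbit of $g^k$ with the
braid type of~$P'$.

Thus $\pA(\Phi)\subset\pA(g^k)$, and we can apply Theorems~\ref{thm:persistence}
and~\ref{thm:recognition} to $\Phi$ and~$g^k$.
\end{proof}

\subsection{The tent family}
For $t\in(\sqrt2,2]$, let $f_t\colon I\to I$ be the core tent map of slope $t$, and
$\chi_t$ be the associated sphere homeomorphism. It is shown in~\cite{BCH} that
$\chi_t$ is a factor of the natural extension of $f_t$, has entropy $\log t$, and
has finitely many periodic points of each period. In particular it is
admissible. The next result says that the dynamics of a model can be recognized
as one-dimensional from its braid types and entropy.

\begin{cor}
\label{cor:tent}
Let $f$ be a primitive sphere diffeomorphism with $\pA(f)\subset\pA(\chi_t)$. Then
$h(f)\le\log t$. If equality holds, then $M(f)$ is a factor of $\chi_t$, and hence
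of the natural extension of the tent map~$f_t$.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:primitive} and~\ref{thm:persistence}, $M(f)$ is a factor of
$\chi_t|_Z$ for some compact invariant set~$Z$. This gives the inequality. Suppose
that $Z$ is not the whole sphere. Its preimage in $\varprojlim(I,f_t)$ is then the
inverse limit of a proper closed invariant subset of~$I$. Metric entropy is upper
semi-continuous for $f_t$, and its unique measure of maximal entropy has full
support~\cite{Hof}. So this subset has entropy less than $\log t$, and
$h(f)<\log t$.
\end{proof}

\appendix

\section{Technical lemmas}
\label{app:technical}

Both of the lemmas in this appendix adapt known arguments. The first is
essentially due to Ma\~n\'e~\cite{Mane} and Kato~\cite{Kato}.

\begin{lem}
\label{lem:growth}
Let $\Phi$ be continuum-wise expansive. Then there is $c_0>0$ such that, for every
$\eta>0$, there is $N\ge1$ for which~\eqref{eq:growth} holds.
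\end{lem}

\begin{proof}
Let $c$ be the constant in the definition of continuum-wise expansiveness. The
space of subcontinua of $S$ is compact. So for each $\eta>0$ there is $N(\eta)$ such
that any continuum $C$ with $\diam\Phi^j(C)\le c$ for all $|j|\le N(\eta)$ has
$\diam C<\eta$. Put $m=N(c)$. Choose $c_0$ so that $\diam C<c_0$ implies
$\diam\Phi^j(C)<c$ for all $|j|\le m$.

Let $N=N(\eta)$ and $\diam\gamma\ge\eta$. By continuity, $\gamma$ has an initial
subpath $\gamma'$ with
\[
\max_{|j|\le N}\diam\Phi^j\gamma'=c.
\]
Let the maximum be attained at~$j_0$. By the choice of $m$, we cannot have
$|j_0|\le N-m$. So $j_0$ is within $m$ of $N$ or of $-N$. By the choice of $c_0$,
one of the paths $\Phi^{\pm N}\gamma'$ has diameter at least~$c_0$.
\end{proof}

The second is a case of the dynamical Sard argument of~\cite[Section~4]{BCS}.

\begin{lem}
\label{lem:transverse}
Let $\cS$ be an invariant class of a diffeomorphism $f$, and $r$ be any saddle
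of~$f$. If a compact arc $\alpha\subset W^s(r)$ is not inert, then it has a
transverse intersection with $W^u(q)$ for some $q\in\cS$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:inert}(c), there are distinct good saddles $q_1$ and $q_2$ such
that iterates of $\alpha$ pass arbitrarily close to both. Let $K$ be a horseshoe
in which $q_1$ is two-sided. Take a small quadrilateral $R$ around $q_1$, not
containing $q_2$, whose sides lie in local invariant manifolds of~$K$. Only
countably many points of $K\cap W^u_{\rm loc}(q_1)$ lie in the stable manifolds of
the orbit of~$r$. We may therefore choose the stable sides of $R$ to be disjoint
from all iterates of~$\alpha$.

Replace $\alpha$ with a subarc of an iterate which lies in $R$, starts very close
to $q_1$, and ends on an unstable side. Then $\alpha$ meets $W^u_{\rm loc}(y)$ for
all $y$ in a non-empty relatively open subset of $K\cap W^s_{\rm loc}(q_1)$. Let $T$
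be the set of parameters at which $\alpha$ meets these curves. Let $v$ be a $C^1$
submersion, defined near $R$, which is constant on the integral curves of the line
field of (H4). By (H4), the set $v(\alpha(T))$ has positive Hausdorff dimension.

Suppose that $\alpha$ is tangent to the line field at every $t_0\in T$. For each
such $t_0$, choose smooth coordinates centered at $\alpha(t_0)$ in which the local
unstable manifold is the horizontal axis. Then $\alpha$ is locally the graph of a
smooth function $w$, and the slope of the line field at $(s,w(s))$ is
$O(|w(s)|)$. If $w$ vanishes to finite order at $0$, then $w(s)=o(|w'(s)|)$, and so
$t_0$ is isolated in~$T$. Hence, for all but countably many $t_0\in T$,
\[
|v(\alpha(t))-v(\alpha(t_0))|=O(|t-t_0|^k)\qquad\text{for every }k\ge1.
\]
For each $k$, it follows that $T$ is a countable union of sets on which
$v\circ\alpha$ satisfies a H\"older condition with exponent~$k$. So
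$v(\alpha(T))$ has dimension at most $1/k$ for every $k$, a contradiction.

Therefore $\alpha$ crosses a local unstable manifold of $K$ transversally, at a
point which we may take to be interior to~$\alpha$. The result follows from (H2).
\end{proof}

\end{document}
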